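# Quantum unique ergodicity in position for Anosov maps with Jordan blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the semiclassical measures of a class of non-diagonalizable quantum cat maps, which contains Anosov maps in arbitrarily high dimension. They are exactly the invariant measures that are also invariant under the translations of a Lagrangian torus. In particular, the position densities of all eigenfunctions equidistribute as the inverse Planck constant $N$ tends to infinity through all the integers, without Hecke operators. We prove the same for explicit real-analytic nonlinear Anosov maps of $\mathbb T^4$, and we show that one of them satisfies quantum unique ergodicity in phase space along $N=2^j$. The main tool for cat maps is an estimate, valid for every modulus, for exponential sums of linear recurrences with a multiple root.

## 1. Introduction

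Can one exhibit a uniformly hyperbolic system all of whose quantum eigenstates spread out evenly in the semiclassical limit? On a compact manifold of negative curvature, the quantum ergodicity theorem says that $|\psi|^2\,d\mathrm{Vol}$ converges to the normalized volume along almost all Laplace eigenfunctions $\psi$. Rudnick and Sarnak [RS94] conjectured that there is no exception. We call this statement *quantum unique ergodicity (QUE) in position*. The stronger *QUE in phase space* asks that the Liouville measure be the only limit of the microlocal lifts. Such limits are called semiclassical measures.

Lindenstrauss [Li06] proved the conjecture for Hecke eigenfunctions on compact arithmetic surfaces. For general eigenfunctions one has lower bounds on the entropy of semiclassical measures [An08, AN07]. These bounds exclude many measures, but they do not identify the limits.

The standard model for these questions is the quantum cat map. It is a unitary operator $M_N(A)$ on a space of dimension $N^d$, which quantizes the action on $\mathbb T^{2d}$ of a matrix $A\in \mathrm{Sp}_{2d}(\mathbb Z)$. For $d=1$ both forms of QUE are false, because of special values of $N$ [FNDB03]. Accordingly, the known equidistribution theorems for hyperbolic $A$ restrict either the eigenvectors or the values of $N$. Without such restrictions one again has entropy bounds, due to Rivière [Ri11] and, in sharp form for split matrices, to Ferrari-Dominguez [FD26a].

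We show that Jordan blocks remove the need for both restrictions. When they are present, the set of semiclassical measures can be computed exactly.

### 1.1. Main results

A polynomial is *non-degenerate* if none of its roots, and no ratio of two distinct roots, is a root of unity. A matrix is non-degenerate if its characteristic polynomial is. An irreducible polynomial is *reciprocal* if its set of roots is stable under inversion.

**Theorem 1.1.** *Let $A\in\mathrm{Sp}_{2d}(\mathbb Z)$ be non-degenerate. Suppose that its minimal polynomial is $P^2$, where $P\in\mathbb Z[X]$ has degree $d$ and all the irreducible factors of $P$ are reciprocal. Then $\Lambda=P(A)\mathbb Q^{2d}$ is Lagrangian. Let $\mathbb T_\Lambda\subset \mathbb T^{2d}$ be the corresponding subtorus.*

*The semiclassical measures of $A$ are exactly the probability measures that are invariant under $A$ and under the translations of $\mathbb T_\Lambda$.*

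We write $(x,\xi)\in\mathbb T^d\times\mathbb T^d$ for position and momentum.

**Corollary 1.2.** *Suppose in addition that $\Lambda\cap\{x=0\}=\{0\}$. For each $N\ge1$, let $\psi_N$ be any normalized eigenvector of $M_N(A)$. Then the position densities $|\psi_N|^2$ converge weakly to the Lebesgue measure of $\mathbb T^d$ as $N\to\infty$.*

An Anosov example is

$$A=\begin{pmatrix}2&1&2&0\\1&1&1&0\\0&0&1&-1\\0&0&-1&2\end{pmatrix},\qquad P=X^2-3X+1 .$$

Its semiclassical measures are the products $dx\otimes\nu$, where $\nu$ is any probability measure invariant under the lower right block. As far as we know, these are the first Anosov maps, with their usual quantization, for which QUE in position is proved for all eigenvectors and all $N$. They also seem to be the first whose semiclassical measures are completely determined.

*Remark 1.* Every non-degenerate monic $P\in\mathbb Z[X]$ with reciprocal irreducible factors occurs, so there can be any number of distinct Lyapunov exponents. Let $B$ be the companion matrix of $P$, let $C$ be a symmetric integer matrix, and put

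$$A=\begin{pmatrix}B&BC\\0&B^{-T}\end{pmatrix}.$$

For a root $\lambda$ of $P$, let $u$ be a left $\lambda$-eigenvector of $B$ and $w$ a $\lambda$-eigenvector of $B^{-T}$. Then $\ker(A-\lambda)$ is a line as soon as $u^TCw\neq0$. Both results therefore apply, with $\Lambda=\{\xi=0\}$, for all $C$ outside finitely many proper subspaces. For $C=0$, QUE in position fails [Ke10].

*Remark 2.* Let $\mu$ be as in Theorem 1.1 and let $\nu$ be its projection to $\mathbb T^{2d}/\mathbb T_\Lambda$. The Abramov–Rokhlin formula gives $h_{KS}(\mu)=\frac12h_{KS}(\mathrm{Leb})+h_{KS}(\nu)$. So the Anantharaman–Nonnenmacher bound holds for these maps, whether or not they split, and it is attained.

The main step in Theorem 1.1 is a statement about individual Fourier modes. Let $W(n)$ be the quantization of the character of frequency $n\in\mathbb Z^{2d}$, and let $\sigma$ be the symplectic form.

**Theorem 1.3.** *Let $A\in\mathrm{Sp}_{2d}(\mathbb Z)$ be non-degenerate and let $n\in\mathbb Z^{2d}$. Suppose that the minimal polynomial of the recurrence sequence $b_n(t)=\sigma(A^tn,n)$ has a multiple root. Then*

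$$\sup_{\psi,\psi'}|\langle W(n)\psi,\psi'\rangle|\xrightarrow[N\to\infty]{}0,$$

*where the supremum runs over all pairs of normalized eigenvectors of $M_N(A)$.*

Our last result concerns nonlinear maps. For a hyperbolic $B\in\mathrm{SL}_2(\mathbb Z)$ and a real $V\in C^\infty(\mathbb T^2)$, set

$$F(x,\xi)=\big(B^{-T}(x+\nabla V(\xi)),\,B\xi\big).$$

This symplectic diffeomorphism of $\mathbb T^4$ is Anosov, since its differential is block triangular with constant hyperbolic diagonal blocks. Its usual quantization $U_N$ depends on a boundary condition, which is a fixed point $\vartheta\in\mathbb T^2$ of $B$ (Section 2.2). We assume:

> **(G)** The averages of $V$ over two distinct periodic orbits of $B$ never differ by a rational number.

This excludes only countably many hyperplanes of $C^\infty(\mathbb T^2)$. We write $v_p$ for the $p$-adic valuation and $N^+$ for the largest prime factor of $N$.

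**Theorem 1.4.** *Assume (G).*

1. *The spectrum of $U_N$ is simple. To each normalized eigenvector $\psi$ corresponds a $B$-orbit $O\subset\{\xi:N\xi=\vartheta\}$ such that, for $a\in C^\infty(\mathbb T^4)$ and $N\ge2$,*
$$\Big|\langle \mathrm{Op}_N(a)\psi,\psi\rangle-\frac1{|O|}\sum_{\xi\in O}\int a(x,\xi)\,dx\Big|\le\frac{C_a}{\log N}.$$
*In particular, QUE in position holds along all $N$.*

2. *For $\vartheta=0$, the semiclassical measures are exactly the products $dx\otimes\nu$, where $\nu$ is a $B$-invariant probability measure.*

3. *If $\vartheta$ has prime order $p$, then QUE in phase space holds along every sequence of integers such that $p^{v_p(N)}/N^+\to\infty$.*

For an explicit example, take $B=\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$, $\vartheta=(\frac12,\frac12)$, $\rho=2^{1/5}$ and

$$V=e^{g},\qquad g(\xi)=\cos2\pi\xi_1+\rho\sin2\pi\xi_1+\rho^2\cos2\pi\xi_2+\rho^3\sin2\pi\xi_2. \tag{1}$$

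By Lemma 5.3, (G) holds and $F$ is not $C^1$-conjugate to an affine map. All eigenvectors of this nonlinear Anosov map therefore equidistribute in phase space along $N=2^j$ and along $N=j!$.

*Remark 3.* These results do not settle QUE on a manifold, or for a generic matrix of $\mathrm{Sp}_{2d}(\mathbb Z)$, which is diagonalizable. The maps of Theorems 1.1 and 1.4 are special: they have a factor that evolves classically. This factor is why their QUE in phase space does not hold along all $N$ with all boundary conditions. Theorem 1.4 also uses the exact simplicity of the spectrum and says nothing about quasimodes.

### 1.2. An overview of related work

**Scars.** Quantum cat maps were introduced by Hannay and Berry [HB80]. Faure, Nonnenmacher and De Bièvre [FNDB03] showed that $\frac12(\mathrm{Leb}+\delta_0)$ is a semiclassical measure when $d=1$. Kelmer [Ke10] constructed semiclassical measures on the coisotropic subtorus attached to an invariant rational isotropic subspace. He showed in [Ke07] that they survive suitable nonlinear perturbations, and our maps $F$ are of this kind. We use his construction for the existence part of Theorem 1.1. The new point is that there are no other limits.

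**Constraints on semiclassical measures.** Besides the entropy bounds quoted above, there are results on the support [DJ24, Ki25]. Like the entropy bounds, they are proved by propagating for times of order $\log N$. Our proof uses the whole period of $A$ modulo $N$.

**Unique ergodicity under a restriction.** For Hecke eigenvectors, QUE is due to Kurlberg and Rudnick [KR00] and to Kelmer [Ke10]. For arbitrary eigenvectors it is known along a set of $N$ of density one [KR01, Bo07b, KORS25] and along suitable prime powers [BS26]. The higher-dimensional theorem of [KORS25] assumes that the characteristic polynomial is separable. Results for all $N$ were known for parabolic maps: Marklof and Rudnick [MR00] proved QUE for skew translations, and Ferrari-Dominguez [FD26b] classified the semiclassical measures of linear shears of $\mathbb T^2$.

**Origin of the arguments.** Lemma 3.1 is a quantitative form of an idea of Narnhofer and Thirring [NT95], who used commutation phases to constrain invariant states on noncommutative tori. It is classical that a multiple root modulo a prime helps a recurrence to equidistribute modulo the powers of that prime [Bu75]; here we must treat every modulus. Lemma 5.1 is a modular version of Zygmund's argument for lattice points on circles [Zy74], and level sets modulo $N$ play a similar role in [FD26b]. Lemma 5.2 uses the standard $p$-adic linearization of powers.

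**Structure of the paper.** Section 2 recalls the quantization. Section 3 bounds matrix elements by exponential sums, which are estimated in Section 4. Section 5 contains the lemmas needed for the nonlinear maps. The theorems are proved in Section 6.

**Conventions and notations.** We write $e(t)=e^{2\pi it}$ and

$$\sigma\big((x,\xi),(x',\xi')\big)=\xi\cdot x'-x\cdot\xi',\qquad e_n(z)=e(\sigma(n,z)).$$

The mean of a sequence is $\mathbb E_t\,u(t)=\lim_{T\to\infty}\frac1T\sum_{t=0}^{T-1}u(t)$. We only apply it to finite linear combinations of exponentials $e(\alpha t)$. Inner products are linear in the first variable. The notation $q^a\,\|\,N$ means that $q$ is prime and $a=v_q(N)\ge1$.

## 2. Quantization on the torus

### 2.1. Cat maps and their semiclassical measures

We use the conventions of [FD26a, Section 3]. For $N\ge1$ and $\theta\in\mathbb T^{2d}$, the Hilbert space $\mathcal H_N(\theta)$ has dimension $N^d$. It carries unitary operators $W(n)$, $n\in\mathbb Z^{2d}$, with $W(0)=I$ and

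$$W(m)W(n)=e\Big(\frac{\sigma(m,n)}{2N}\Big)W(m+n). \tag{2}$$

The quantization of a smooth function $a=\sum a_ne_n$ is $\mathrm{Op}_N(a)=\sum a_nW(n)$. If $a$ depends only on $x$, then $\langle\mathrm{Op}_N(a)\psi,\psi\rangle$ is the integral of $a$ against the position density $|\psi|^2$.

Suppose that $1$ is not an eigenvalue of $A$. For every $N$ there are admissible values of $\theta$, for which a unitary operator $M=M_N(A)$ acts on $\mathcal H_N(\theta)$ and satisfies

$$MW(n)M^{-1}=W(An). \tag{3}$$

If $N$ is even, then $\theta=0$ is admissible and $W(Nn)=I$ on $\mathcal H_N(0)$. All our bounds are uniform in the admissible $\theta$.

A *semiclassical measure* is a limit of the distributions $a\mapsto\langle\mathrm{Op}_{N_j}(a)\psi_j,\psi_j\rangle$, where $N_j\to\infty$ and the $\psi_j$ are normalized eigenvectors. It is an invariant probability measure. The set of semiclassical measures is weakly closed, by a diagonal argument.

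We use the following fact. For an ergodic toral automorphism, the uniform measures on periodic orbits are dense among the invariant probability measures. This is due to Sigmund [Si70] in the hyperbolic case and to Marcus [Ma80] in general.

### 2.2. The nonlinear maps

Let $d=2$ and $B\vartheta=\vartheta$. The Fourier transform identifies $\mathcal H_N((0,-\vartheta))$ with $\ell^2(\Xi_N)$, where

$$\Xi_N=\{\xi\in\mathbb T^2:N\xi=\vartheta\}.$$

For $n=(n_1,n_2)\in\mathbb Z^2\times\mathbb Z^2$ we then have

$$(W(n)\psi)(\xi)=e\Big(-n_1\cdot\xi+\frac{n_1\cdot n_2}{2N}\Big)\,\psi\Big(\xi-\frac{n_2}N\Big). \tag{4}$$

The matrix $A_0=\mathrm{diag}(B^{-T},B)$ is quantized by $\psi\mapsto\psi\circ B^{-1}$. The map $F$ is the time-one map of the Hamiltonian $V(\xi)$, followed by $A_0$. As in [Ke07], its quantization is the product $U_N=M_N(A_0)\exp(-2\pi iN\,\mathrm{Op}_N(V))$. Explicitly,

$$(U_N\psi)(B\xi)=e(-NV(\xi))\,\psi(\xi). \tag{5}$$

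## 3. From matrix elements to exponential sums

For an integer sequence $b$ that is periodic modulo $N$, set

$$S_N(b)=\sup_{\alpha\in\mathbb R}\Big|\mathbb E_t\,e\Big(\frac{b(t)}N+\alpha t\Big)\Big|.$$

**Lemma 3.1.** *For all normalized eigenvectors $\psi,\psi'$ of $M_N(A)$ and all $n\in\mathbb Z^{2d}$,*

$$|\langle W(n)\psi,\psi'\rangle|^2\le S_N(b_n).$$

*Proof.* Let $e(\beta_j)$ be the distinct eigenvalues of $M$, with spectral projectors $\Pi_j$, and let $M\psi=e(\beta)\psi$. Put $W=W(n)$ and $W_t=M^tWM^{-t}=W(A^tn)$. The numbers $u_j=\|\Pi_jW\psi\|^2$ and $v_j=\|\Pi_jW^*\psi\|^2$ form two probability vectors, and

$$\langle W_t\psi,W\psi\rangle=\sum_ju_j\,e((\beta_j-\beta)t),\qquad\langle W^*\psi,W_t^*\psi\rangle=\sum_jv_j\,e((\beta-\beta_j)t).$$

By (2), $W^*W_t=e(b_n(t)/N)\,W_tW^*$. Hence

$$\langle W_t\psi,W\psi\rangle=e(b_n(t)/N)\,\langle W^*\psi,W_t^*\psi\rangle .$$

Multiplying by $e((\beta-\beta_k)t)$ and taking the mean gives

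$$u_k=\sum_jv_j\,\mathbb E_t\,e\Big(\frac{b_n(t)}N+(2\beta-\beta_j-\beta_k)t\Big)\le S_N(b_n).$$

If $\psi'$ lies in the range of $\Pi_k$, then $|\langle W\psi,\psi'\rangle|^2\le u_k$. ∎

The next lemma tells us when $b_n$ has a multiple root.

**Lemma 3.2.** *Under the hypotheses of Theorem 1.1, the subspace $\Lambda$ is Lagrangian. For every $n\in\mathbb Z^{2d}\setminus\Lambda$, the minimal polynomial of $b_n$ has a multiple root.*

*Proof.* The minimal polynomial of $A$ has degree $2d$, so $E=\mathbb Q^{2d}$ is isomorphic to $\mathbb Q[X]/(P^2)$. Its invariant subspaces are the $H(A)E$, where $H$ is a monic divisor of $P^2$.

Such an $H$ is a product of reciprocal factors, so $H(A^{-1})=\pm A^{-\deg H}H(A)$. The adjoint of $A$ for $\sigma$ is $A^{-1}$. The symplectic orthogonal of $H(A)E$ is therefore $\ker H(A)$. For $H=P$ this shows that $\Lambda$ is Lagrangian.

Let $n\notin\Lambda$ and write $\mathbb Q[A]n=H(A)E$. Then $P$ does not divide $H$. Let $f$ be the minimal polynomial of $b_n$. We have $\sigma(f(A)n,A^{-t}n)=0$ for all $t$, so $f(A)n\in\ker H(A)$. It follows that $f(A)H(A)^2E=0$, that is, $P^2$ divides $fH^2$. Some irreducible factor has larger multiplicity in $P$ than in $H$, and its square divides $f$. ∎

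## 4. Exponential sums of recurrences with a multiple root

This section proves the following estimate.

**Theorem 4.1.** *Let $b:\mathbb Z\to\mathbb Z$ be a linear recurrence sequence. Suppose that its minimal polynomial $f\in\mathbb Z[X]$ is monic and non-degenerate, satisfies $f(0)=\pm1$, and has a multiple root. Then $S_N(b)\to0$ as $N\to\infty$ through all the integers.*

The idea is to restrict $b$ to progressions $t+sh$ on which it is a polynomial in $s$ modulo $N$. The multiple root forces this polynomial to be non-constant, unless $N$ essentially divides $h$. We choose $h$ using the largest prime factor of $N$.

### 4.1. Three quoted results

**Szemerédi's theorem** [Sz75]. For $\varepsilon>0$ and $m\ge1$ there is $r_0$ such that every subset of $\mathbb Z$ of density at least $\varepsilon$ contains a progression of length $m+1$ with common difference in $[1,r_0]$.

**Hua's bound** [Va97, Theorem 7.1]. Let $\phi\in\mathbb Q[s]$ have degree at most $k$, and let $q$ be the least common denominator of its non-constant coefficients. Then $|\mathbb E_s\,e(\phi(s))|\le C_k\,q^{-1/(2k)}$. In particular, there is an integer $D_1=D_1(\varepsilon,k)\ge1$ such that

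$$|\mathbb E_s\,e(\phi(s))|\ge\varepsilon/2\quad\Longrightarrow\quad D_1\big(\phi(1)-\phi(0)\big)\in\mathbb Z. \tag{6}$$

**Bourgain's theorem** [Bo07a]. We need the following special case of his estimate for subgroups of finite rings. For every $\eta>0$ there is $\delta>0$ with the following property. Let $\Omega$ be a sufficiently large finite commutative ring, and let $H\subset\Omega^\times$ be a subgroup with $|H|\ge|\Omega|^\eta$. Suppose that $H\cap(1+I)=\{1\}$ for every proper ideal $I$, and that $H\cap\Omega'=\{1\}$ for every proper subring $\Omega'$ containing $1$. Then

$$\Big|\sum_{y\in H}\chi(y)\Big|\le|H|^{1-\delta}$$

for every nontrivial additive character $\chi$ of $\Omega$.

Bourgain's theorem is not needed when all the roots of $f$ are quadratic, as in the example after Corollary 1.2. See Remark 4.

### 4.2. Lemmas on recurrences

Let $m=\deg f$ and $R=\mathbb Z[X]/(f)$. This is a free $\mathbb Z$-module of rank $m$, and $X$ is a unit of $R$. Define a linear form $\ell:R\to\mathbb Z$ by $\ell(X^t)=b(t)$. Constants in this section may depend on $b$.

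Since $f$ is minimal, the bilinear form $\ell(yz)$ has a nonzero discriminant $\Delta$. Consequently,

$$\ell(yz)\equiv0\ (\mathrm{mod}\ N)\ \text{ for all }z\in R\quad\Longrightarrow\quad\Delta y\in NR. \tag{7}$$

**Lemma 4.2.** *For $\varepsilon>0$ there is an integer $D=D(\varepsilon)\ge1$ with the following property. Let $N\ge1$, $y\in R$ and $c\in\mathbb R$. If $\ell(X^ty)/N\equiv c\pmod1$ on a set of $t$ of density at least $\varepsilon/2$, then $Dy\in NR$.*

*Proof.* By Szemerédi's theorem, the set contains $t_0,t_0+r,\dots,t_0+mr$ for some $1\le r\le r_0$. Taking differences gives

$$\ell\big(X^{t_0}y\,(X^r-1)X^{jr}\big)\equiv0\pmod N,\qquad0\le j<m.$$

No root of $f$ is a root of unity, so $X^r-1$ is invertible in $R\otimes\mathbb Q$. The distinct roots $\lambda$ have distinct $r$-th powers, and $X^r-\lambda^r$ vanishes to order exactly one at $\lambda$. So $X^r$ generates the algebra $R\otimes\mathbb Q$.

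The elements $(X^r-1)X^{jr}$, $0\le j<m$, therefore span a subgroup of finite index $I_r$ in $R$. Since $X^{t_0}$ is a unit, $\ell(I_ryz)\equiv0\pmod N$ for all $z\in R$. By (7) we can take $D=|\Delta|\prod_{r\le r_0}I_r$. ∎

The multiple root is used only in the next lemma.

**Lemma 4.3.** *Let $D,h\ge1$ be integers. If $D(X^h-1)\in NR$, then $N$ divides $Dh$.*

*Proof.* Let $f_1$ be a monic irreducible polynomial whose square divides $f$. Write $D(X^h-1)=NG_1+fG_2$ in $\mathbb Z[X]$. Differentiating gives $DhX^{h-1}\in(N,f_1)$. Now $X$ is a unit of $\mathbb Z[X]/(f_1)$, and this ring has a $\mathbb Z$-basis containing $1$. Hence $N$ divides $Dh$. ∎

Set $K=m!$.

**Lemma 4.4.** *Let $q$ be prime and $a\ge1$. If $q^i\ge mq^{a-1}$, then the order of $X$ in $R/q^aR$ divides $(q^K-1)q^i$.*

*Proof.* The residue fields of $R/qR$ embed in $\mathbb F_{q^K}$. So $X^{q^K-1}-1$ is nilpotent in $R/qR$, and its $m$-th power vanishes. It follows that $X^{(q^K-1)q^j}\equiv1\pmod q$ when $q^j\ge m$. Each further $q$-th power gains a factor $q$ in the modulus. ∎

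### 4.3. Averaging along a progression

From now on, fix $\varepsilon>0$ and suppose that $S_N(b)\ge\varepsilon$. We will show that $N$ is bounded.

Let $T$ be the order of $X$ in $R/NR$. The mean defining $S_N(b)$ vanishes unless $T\alpha\in\mathbb Z$, so the supremum is attained at some $\alpha\in\frac1T\mathbb Z$. For $h\ge1$, put

$$G_h(t)=\mathbb E_s\,e\Big(\frac{b(t+sh)}N+\alpha hs\Big).$$

Then $\mathbb E_t\,e(\alpha t)G_h(t)=\mathbb E_t\,e(b(t)/N+\alpha t)$. Therefore

$$\{t:|G_h(t)|\ge\varepsilon/2\}\ \text{ has density at least }\varepsilon/2. \tag{8}$$

**Lemma 4.5.** *For $k\ge2$ there is an integer $D_2=D_2(\varepsilon,k)\ge1$ such that, if $(X^h-1)^k\in NR$, then $N$ divides $D_2h$.*

*Proof.* Put $y=X^h-1$. For $s\ge0$, the binomial formula gives

$$b(t+sh)\equiv\sum_{j<k}\binom sj\,\ell(X^ty^j)\pmod N. \tag{9}$$

So $G_h(t)=\mathbb E_s\,e(\phi_t(s))$ for a rational polynomial $\phi_t$ of degree less than $k$, with

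$$\phi_t(1)-\phi_t(0)=\ell(X^ty)/N+\alpha h .$$

By (6) and (8), we have $\ell(X^tD_1y)/N\equiv-D_1\alpha h\pmod1$ on a set of density at least $\varepsilon/2$. Lemma 4.2 gives $DD_1y\in NR$, and Lemma 4.3 concludes the proof. ∎

### 4.4. Proof of Theorem 4.1

Let $p$ be the largest prime factor of $N$.

**Step 1: prime powers are controlled by $p$.** Let $q^a\,\|\,N$. Let $q^i$ be the smallest power of $q$ that is at least $\max(p^K,\,mq^{(a-1)/2})$. Let $h$ be the product of $q^i$ and the prime-to-$q$ part of $T$.

By Lemma 4.4, the $q$-part of the order of $X$ modulo $N/q^a$ is less than $p^K$. Hence $X^h\equiv1$ modulo $N/q^a$. The same lemma gives $X^h\equiv1$ modulo $q^{\lceil a/2\rceil}$. Thus $(X^h-1)^2\in NR$, and Lemma 4.5 yields

$$q^a\le D_2\,q^i\le D_2\,q\max\big(p^K,\,mq^{(a-1)/2}\big).$$

It follows that $q^a\le C_\varepsilon\,p^{K+1}$.

In particular, $N$ is bounded if $p$ is. We may therefore assume that $p$ is large in terms of $\varepsilon$ and seek a contradiction. We then have

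$$q^a\le p^{K+2}\qquad\text{for all }q^a\,\|\,N. \tag{10}$$

**Step 2: only a few primes interfere with $p$.** Let $h$ be the prime-to-$p$ part of $T$, and let $g=X^h$. The order of $g$ modulo $N$ is a power of $p$. So $g-1$ is nilpotent modulo $p$, and $(g-1)^m\in pR$. By (10), $(g-1)^k\in p^{v_p(N)}R$ with $k=m(K+2)$.

Let $N_1$ be the product of the prime powers $q^a\,\|\,N$ such that $p$ divides $q^K-1$, and put $N_0=N/N_1$. These primes $q$ are smaller than $p$ and are $K$-th roots of unity modulo $p$. So there are at most $K$ of them, and each is at least $p^{1/K}$. By (10),

$$N_1\le p^{K(K+2)}. \tag{11}$$

For the other prime powers $q^a\,\|\,N$ with $q\ne p$, Lemma 4.4 gives $g\equiv1\pmod{q^a}$. Thus

$$(g-1)^k\in N_0R. \tag{12}$$

If $g\equiv1\pmod{N_1}$, then $(g-1)^k\in NR$, and Lemma 4.5 shows that $p$ divides $D_2h$. This is impossible, since $p$ is large and does not divide $h$.

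**Step 3: the interfering primes produce cancellation.** We may now assume that $g\not\equiv1\pmod{N_1}$. Multiplying $h$ by a power of $p$, we arrange that $g$ has order exactly $p$ in $R_1=R/N_1R$. This preserves (12).

Write $1/N=u_0/N_0+u_1/N_1$ with integers $u_0,u_1$, so that $u_1$ is prime to $N_1$. Define additive characters of $R_1$ by

$$\chi_t(y)=e\big(u_1\ell(X^ty)/N_1\big).$$

Using (9) modulo $N_0$, we obtain

$$G_h(t)=\mathbb E_s\,e(\phi_t(s))\,\chi_t(g^s),$$

where $\phi_t$ is a rational polynomial of degree less than $k$.

Since $p$ is invertible in $R_1$, the element $\pi=1-p^{-1}\sum_{s=0}^{p-1}g^s$ is an idempotent, and $g(1-\pi)=1-\pi$. It is nonzero because $g\neq1$. Moreover

$$\chi_t(g^s)=\chi_t(1-\pi)\,\chi_t(\pi g^s).$$

Let $\Omega$ be the ring generated by $\gamma=\pi g$. Its identity is $\pi$, which we denote by $1$ when computing in $\Omega$. In this ring $1+\gamma+\dots+\gamma^{p-1}=0$, and so $\prod_{r=1}^{p-1}(1-\gamma^r)=p$. Hence $\gamma^r-1$ is a unit whenever $p\nmid r$.

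The group $H=\langle\gamma\rangle$ thus has order $p$ and meets $1+I$ only in $1$, for every proper ideal $I$. Each of its nontrivial elements generates $\Omega$. By (11), $|\Omega|\le N_1^m\le p^{mK(K+2)}$. So Bourgain's theorem applies, with a fixed $\delta>0$.

Suppose that $\chi_t$ is nontrivial on $\Omega$. We apply the Cauchy–Schwarz inequality $k$ times, over a common period. Taking $k$ differences removes $\phi_t$, and we get

$$|G_h(t)|^{2^k}\le\mathbb E_{r_1,\dots,r_k}\Big|\mathbb E_s\,\chi_t\Big(\gamma^s\prod_{i=1}^k(\gamma^{r_i}-1)\Big)\Big|\le\frac kp+p^{-\delta}.$$

The last bound holds because the product is a unit of $\Omega$ unless $p$ divides some $r_i$. As $p$ is large, this gives $|G_h(t)|<\varepsilon/2$.

By (8), $\chi_t$ is therefore trivial on $\Omega$ for a set of $t$ of density at least $\varepsilon/2$. For these $t$ we have $\ell(X^t\pi)\equiv0\pmod{N_1}$. Lemma 4.2, applied with the modulus $N_1$, gives $D\pi=0$ in $R_1$. But all prime factors of $N_1$ are at least $p^{1/K}>D$. So $\pi=0$, a contradiction. ∎

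*Remark 4.* If all the roots of $f$ are quadratic, Lemma 4.4 holds with $K=2$. A prime $p\ge5$ does not divide $q^2-1$ for any prime $q<p$. Then $N_1=1$, and the proof ends at Step 2.

## 5. Periodic orbits on the two-torus

In this section $B\in\mathrm{SL}_2(\mathbb Z)$ is hyperbolic and $\vartheta$ is a fixed point of $B$. No nonzero power of $B$ has a rational eigenvector.

### 5.1. An orbit rarely meets its small translates

**Lemma 5.1.** *There is $C>0$ such that, for $N\ge2$, every orbit $O\subset\Xi_N$ and every $w\in\mathbb Z^2$ with $0<|w|\le N^{1/8}$,*

$$\big|\{\xi\in O:\xi+w/N\in O\}\big|\le\frac{C\,|O|}{\log N}.$$

*Proof.* We may assume that $N$ is large. The sets $E_t=\{\xi\in O:\xi+B^tw/N\in O\}$ satisfy $E_t=B^tE_0$, so they have the same cardinality. Let $L=\lfloor c\log N\rfloor$ with $c>0$ small. It is enough to show that no point lies in three of the sets $E_0,\dots,E_{L-1}$, for then $L|E_0|\le2|O|$.

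The integral quadratic form $Q(k)=\det(k,Bk)$ is $B$-invariant and does not vanish on $\mathbb Q^2\setminus\{0\}$. Let $\beta(k,k')=Q(k+k')-Q(k)-Q(k')$, and let $r$ be the order of $\vartheta$. Write a point of $\Xi_N$ as $k/N$, with $k\in\frac1r\mathbb Z^2$ defined modulo $N\mathbb Z^2$. The class of $Q(k)$ modulo $\frac Nr\mathbb Z$ is well defined, and it is constant on $O$.

Suppose that $k/N\in E_{t_1}\cap E_{t_2}\cap E_{t_3}$ with distinct $t_i<L$, and put $w_i=B^{t_i}w$. Then

$$\beta(k,w_i)+Q(w)\in\tfrac Nr\mathbb Z,\qquad i=1,2,3.$$

The integers $a_1=\det(w_2,w_3)$, $a_2=\det(w_3,w_1)$ and $a_3=\det(w_1,w_2)$ satisfy $\sum a_iw_i=0$. Therefore

$$Q(w)\,(a_1+a_2+a_3)\in\tfrac Nr\mathbb Z .$$

The $w_i$ are three distinct points of the conic $Q=Q(w)$, which contains no rational line. So $a_1+a_2+a_3=\det(w_2-w_1,w_3-w_1)$ is nonzero. The integer $Q(w)(a_1+a_2+a_3)$ is then nonzero, and it is $O(|w|^4\|B\|^{2L})$. This is less than $N/r$ if $c$ is small, a contradiction. ∎

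### 5.2. Equidistribution under a twisted boundary condition

**Lemma 5.2.** *Suppose that $\vartheta$ has prime order $p$, and let $u\in\mathbb Z^2\setminus\{0\}$. Along any sequence such that $p^{v_p(N)}/N^+\to\infty$,*

$$\max_{\xi\in\Xi_N}\big|\mathbb E_t\,e(u\cdot B^t\xi)\big|\longrightarrow0 .$$

*Proof.* Write $pN=p^jN'$ with $p\nmid N'$. A point of $\Xi_N$ has the form $\xi=a/(pN)$ with $a\in\mathbb Z^2$. Since $\vartheta\ne0$, we have $a\not\equiv0\pmod p$.

Choose $h_0\ge1$ such that $Y_0=B^{h_0}-I$ is divisible by $p^2$. Its determinant is nonzero. Fix $L\ge2$. The integers $\delta_\tau=\det(u,(B^T)^\tau u)$ are nonzero for $1\le\tau<L$. Fix $r$ such that $p^r$ divides none of the $\delta_\tau\det Y_0$.

Let $h'$ be the prime-to-$p$ part of the order of $B$ modulo $N'$. Put $h=h_0h'p^{j-r}$ and $Y=B^h-I$. Repeated use of the binomial formula gives $Y=p^{j-r}Y_0Z$, where $Z$ is an integer matrix that is invertible modulo $p$.

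For a prime $q\neq p$, the $p$-part of the order of $B$ modulo a power of $q$ divides $q^2-1$, so it is at most $2(q+1)$. Far enough along the sequence we have $p^{j-r}\ge2(N^++1)$ and $j\ge2r$. Then $N'$ divides $Y$, and

$$Y=p^{j-r}N'\,Y_1,\qquad Y^2\equiv0\pmod{pN},$$

where $Y_1$ is an integer matrix with $v_p(\det Y_1)=v_p(\det Y_0)$. It follows that

$$u\cdot B^{t+sh}\xi\equiv u\cdot B^t\xi+s\,\frac{u\cdot B^tY_1a}{p^r}\pmod1 .$$

The mean of $e(u\cdot B^{t+sh}\xi)$ over $s$ vanishes unless $p^r$ divides $u\cdot B^tY_1a$.

Suppose that this divisibility holds at $t$ and at $t+\tau$, with $1\le\tau<L$. Then $\delta_\tau B^tY_1a\equiv0\pmod{p^r}$, and so $\delta_\tau\det(Y_1)\,a\equiv0\pmod{p^r}$. This contradicts the choice of $r$. The divisibility thus holds on a set of density at most $1/L$. Hence $|\mathbb E_t\,e(u\cdot B^t\xi)|\le1/L$, and $L$ is arbitrary. ∎

### 5.3. The explicit Hamiltonian

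**Lemma 5.3.** *The function $V$ of (1) satisfies (G) for every hyperbolic $B$. For $B=\left(\begin{smallmatrix}2&1\\3&2\end{smallmatrix}\right)$, the map $F$ is not $C^1$-conjugate to an affine map of $\mathbb T^4$.*

*Proof.* The polynomial $X^5-2$ has no root in an abelian extension of $\mathbb Q$, because $\mathbb Q(\rho)$ is not Galois. Since $5$ is prime, it is irreducible over the maximal abelian extension $\mathbb Q^{ab}$. So $1,\rho,\rho^2,\rho^3$ are linearly independent over $\mathbb Q^{ab}$.

The sines and cosines of rational multiples of $\pi$ lie in $\mathbb Q^{ab}$. Hence $g$ takes distinct nonzero algebraic values at the rational points of $\mathbb T^2$. The Lindemann–Weierstrass theorem states that the exponentials of distinct algebraic numbers are linearly independent over $\overline{\mathbb Q}$. So $1$ and the values of $V$ at rational points are linearly independent over $\mathbb Q$. Periodic points are rational and distinct orbits are disjoint, which gives (G).

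The map $F$ is homotopic to the diagonalizable matrix $A_0$. If it were $C^1$-conjugate to an affine map, its differential at every fixed point would be diagonalizable. There is a fixed point with $\xi=0$, where

$$DF=\begin{pmatrix}B^{-T}&B^{-T}V''(0)\\0&B\end{pmatrix}.$$

As in Remark 1, this matrix has a Jordan block if $V''(0)(w_-,w_+)\ne0$, where $w_\pm=(1,\pm\sqrt3)$ are the eigenvectors of $B$. We have $\nabla g(0)=2\pi(\rho,\rho^3)$ and $g''(0)=-4\pi^2\,\mathrm{diag}(1,\rho^2)$. Therefore

$$V''(0)(w_-,w_+)=4\pi^2e^{g(0)}\,(4\rho^2-6\rho-1)\neq0.\qquad∎$$

## 6. The semiclassical measures

### 6.1. Proof of Theorem 1.4

By (5), $U_N$ acts on $\ell^2(O)$ as a weighted cyclic shift, for each orbit $O\subset\Xi_N$. Let $\overline V(O)$ be the average of $V$ on $O$. The eigenvalues on $\ell^2(O)$ are

$$e\big(-N\overline V(O)+j/|O|\big),\qquad0\le j<|O|,$$

and the corresponding eigenvectors have constant modulus on $O$. By (G), distinct orbits have no eigenvalue in common. So the spectrum is simple, and each normalized eigenvector satisfies $|\psi|^2=\mathbf 1_O/|O|$ on $\Xi_N$ for a single orbit $O$.

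If $n_2=0$, then (4) shows that $\langle W(n)\psi,\psi\rangle$ is the average of $e_n$ over $O$. If $0<|n_2|\le N^{1/8}$, then (4) and Lemma 5.1 give $|\langle W(n)\psi,\psi\rangle|\le C/\log N$. The remaining Fourier coefficients of a smooth function $a$ have total size $O(1/N)$. This proves part 1.

By part 1, every semiclassical measure has the form $dx\otimes\nu$, where $\nu$ is a limit of uniform measures on orbits $O\subset\Xi_N$. If $\vartheta=0$, each periodic orbit lies in $\Xi_N$ for infinitely many $N$. Part 2 then follows from the density of periodic orbit measures.

Under the hypothesis of part 3, Lemma 5.2 shows that all nonconstant Fourier coefficients of $\nu$ vanish. So $\nu$ is the Lebesgue measure. ∎

### 6.2. Proof of Theorem 1.3

The minimal polynomial of $b_n$ divides the characteristic polynomial of $A$. It is therefore a monic integer polynomial, it is non-degenerate, and its constant term is $\pm1$. It has a multiple root by assumption. Theorem 4.1 gives $S_N(b_n)\to0$, and Lemma 3.1 gives the result. ∎

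### 6.3. Proof of Theorem 1.1 and Corollary 1.2

Let $\mu$ be a semiclassical measure of $A$. By Lemma 3.2 and Theorem 1.3,

$$\langle W(n)\psi_N,\psi_N\rangle\xrightarrow[N\to\infty]{}0\qquad\text{for all }n\in\mathbb Z^{2d}\setminus\Lambda, \tag{13}$$

for any choice of normalized eigenvectors. So $\mu(e_n)=0$ for $n\notin\Lambda$. Since $\Lambda$ is Lagrangian, the characters $e_n$ with $n\in\Lambda$ are exactly those that are invariant under $\mathbb T_\Lambda$. Hence $\mu$ is invariant under $\mathbb T_\Lambda$.

The nonconstant characters of the position are the $e_n$ with $n=(0,w)$ and $w\ne0$. Under the hypothesis of Corollary 1.2, none of these frequencies lies in $\Lambda$. The corollary follows from (13).

It remains to construct the measures. Let $\mathbb Y=\mathbb T^{2d}/\mathbb T_\Lambda$ and $\Gamma=\Lambda\cap\mathbb Z^{2d}$. The characters of $\mathbb Y$ are the $e_n$ with $n\in\Gamma$. The automorphism of $\mathbb Y$ induced by $A$ is ergodic, so its periodic points are torsion points. Each invariant measure $\nu$ on $\mathbb Y$ has a unique $\mathbb T_\Lambda$-invariant lift $\tilde\nu$, and we must show that $\tilde\nu$ is a semiclassical measure. By density and closedness, we may assume that $\nu$ is the uniform measure on a periodic orbit $O$.

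Take $\theta=0$, and let $N$ be an even integer such that $O$ lies in the $N$-torsion subgroup $\mathbb Y[N]$. By (2), the operators $W(n)$, $n\in\Gamma$, form a representation of $\Gamma/N\Gamma$. Therefore

$$\mathcal H_N(0)=\bigoplus_{y\in\mathbb Y[N]}E_y,\qquad E_y=\{\psi:W(n)\psi=e_n(y)\psi\ \text{ for all }n\in\Gamma\}.$$

Relations (2) and (3) give $W(m)E_y=E_{y+m/N}$ and $ME_y=E_{Ay}$. The first identity shows that all the $E_y$ have the same dimension, so they are lines. The second shows that $M$ permutes the lines $E_y$, $y\in O$, cyclically.

So $M$ has a normalized eigenvector $\psi_N\in\bigoplus_{y\in O}E_y$, and its components all have the same norm. For $n\in\Gamma$ we get $\langle W(n)\psi_N,\psi_N\rangle=\nu(e_n)$. For $n\notin\Gamma$ the matrix element tends to zero by (13). As $N\to\infty$ through such integers, the limit is $\tilde\nu$. ∎
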